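\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\dcb}{\mathrm{dist}_{cb}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exactness and the completely bounded Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 46L05, 46L07, 58B34}
\keywords{Quantized metric space, matrix Lip-norm, exactness, quasidiagonality, spectral triple}

\begin{abstract}
Wu's quantized Gromov-Hausdorff distance damps the $n$th matrix level by the factor $n^{-2}$. We remove the damping and study the limits of matrix algebras. A $C^*$-algebra with a Leibniz matrix Lip-norm is such a limit if and only if it satisfies an Arzel\`a-Ascoli condition with matrix coefficients, and this condition forces the algebra to be exact. Conversely, every separable unital exact $C^*$-algebra has a spectral triple satisfying it. This gives a metric characterization of exactness. We also determine the closure of the matrix algebras whose Lip-norms come from Dirac operators. The $C^*$-algebras occurring in that closure are precisely the separable unital exact quasidiagonal ones.
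\end{abstract}

\maketitle

\section{Introduction}

Rieffel built quantum Gromov-Hausdorff distance \cite{ri1} on Connes' metric for states \cite{co}, and used it to give a meaning to the assertion that matrix algebras converge to the sphere \cite{ri2}. Which spaces are limits of matrix algebras has been a basic question of the subject since then. Wu \cite{wu} posed it for quantized metric spaces, where the order and the Lipschitz seminorm are both given at every matrix level, and showed that a $1$-exact quantized metric space is such a limit. His distance weights the $n$th matrix state space by $n^{-2}$. The weights allow estimates for single elements to be summed entry by entry, so convergence gives no control that is uniform in the size of the matrices.

We answer the question for the distance $\dcb$ obtained by deleting the weights. Call a quantized metric space \emph{matrix compact} if every sequence of matrices over it, of arbitrary sizes, which has bounded Lipschitz seminorm and tends to zero at each state, tends to zero in norm. This is a form of the finite-dimensional approximation condition by which Kaad \cite{ka} defines matrix compact quantum metric spaces in his study of products of spectral triples. Our results are the following.
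\begin{enumerate}
\item A $C^*$-algebra with a Leibniz matrix Lip-norm is a limit of matrix algebras if and only if it is matrix compact. In that case it is exact (Theorem \ref{thA}).
\item A quantized metric space is a limit of matrix algebras with Lip-norms given by Dirac operators if and only if it is a $C^*$-algebra, its Lip-norm is given by a derivation, and it is matrix compact and quasidiagonal uniformly on Lipschitz balls (Theorem \ref{thB}).
\item A separable unital $C^*$-algebra is exact if and only if it has a matrix compact spectral triple. It is exact and quasidiagonal if and only if it underlies a limit as in (2) (Theorems \ref{thC} and \ref{thD}).
\end{enumerate}
Thus exactness, which is a hypothesis in \cite{wu}, becomes a consequence of compactness and the Leibniz rule. For instance, the Cuntz algebras and the reduced $C^*$-algebras of all countable exact groups have matrix compact spectral triples, while the full algebra $C^*(\mathbb F_2)$ has none.

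The closest earlier result is that of Kerr and Li \cite{keli}. For Kerr's distance \cite{ker}, which uses all matrix states but only a scalar Lip-norm, they proved that approximability by matrix algebras is equivalent to $1$-exactness, whatever the Lip-norm. For $\dcb$ the answer depends on the Lip-norm: the word-length spectral triple of a free group is not a limit (Example \ref{exfree}). The link between multiplicative approximation and quasidiagonality appears in \cite{keli} and in the work of Latr\'emoli\`ere \cite{la}, whose approximants satisfy a weakened Leibniz rule. Ours come from Dirac operators and satisfy the rule exactly. Spectral triples metrizing the weak$^*$ topology have been constructed for particular classes, such as AF algebras \cite{chiv} and hyperbolic groups \cite{ozri}, and natural candidates can fail to do so \cite{auky}.

Sections 2 and 3 fix notation and define $\dcb$. Section 4 proves (1). Section 5 shows that a matrix Lip-norm given by a derivation is approximated by bounded commutator seminorms, uniformly over all matrix levels and with constants tending to $1$. This is the main tool for (2), which is proved in Section 6. Section 7 proves (3), and Section 8 treats the sphere and the free group.

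\section{Preliminaries}

All $C^*$-algebras, inclusions and representations are unital, and u.c.p.\ means unital completely positive. A linear map and its matrix amplifications are denoted by the same letter, and an operator $U$ also stands for $1_k\otimes U$. A \emph{matrix over $V$} is an element of $M_k(V)$ for some $k$. Constants in inequalities between matrices never depend on $k$. The theorems of Arveson, Ruan, Stinespring and Wittstock can be found in \cite{pau}.

A \emph{quantized metric space} $(V,\cL)$ is a closed operator system $V\subseteq B(H)$ with a \emph{matrix Lip-norm} $\cL$. This is a sequence of lower semicontinuous seminorms $L:M_k(V)\to[0,\infty]$ such that
\[
L(x\oplus y)=\max\{L(x),L(y)\},\quad L(\alpha x\beta)\le\|\alpha\|L(x)\|\beta\|,\quad L(x^*)=L(x)
\]
for scalar matrices $\alpha,\beta$, with the following further properties. The null space of $L$ consists of the scalar matrices, the space $V_0=\{a\in V:L(a)<\infty\}$ is dense, and $\{a\in V:L(a)\le1\}$ has totally bounded image in $V/\mathbb C1$. These are the closed spaces of \cite[\S5]{wu}; every space in the sense of \cite{wu} has such a closure. For each $k$ and $c$, the set $\{x\in M_k(V):\|x\|\le c,\ L(x)\le c\}$ is compact.

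A \emph{slice} of $x\in M_k(V)$ is an element $\xi^*x\eta\in V$ with $\xi,\eta\in\mathbb C^k$ unit vectors. Passing to a slice increases neither the norm nor $L$. For a linear functional $g$,
\begin{equation}\label{slice}
\|g(x)\|=\sup\{|g(c)|: c\text{ a slice of }x\}.
\end{equation}
In particular $\|\mu(x)-\nu(x)\|\le d_L(\mu,\nu)L(x)$ for states $\mu,\nu$. Here $d_L(\mu,\nu)$ is the supremum of $|\mu(a)-\nu(a)|$ over $a\in V$ with $L(a)\le1$, and $d_L$ metrizes the weak$^*$ topology \cite{ri1}.

Let $V=A$ be a $C^*$-algebra. We call $\cL$ \emph{Leibniz} if $L(xy)\le L(x)\|y\|+\|x\|L(y)$ for all $x,y\in M_k(A_0)$ and all $k$. It is \emph{of Dirac type} if $A_0$ is a subalgebra and there are a representation of $A$ on a Hilbert space $K$ and a derivation $\partial:A_0\to B(K)$ with $L(x)=\|\partial x\|$ for all matrices over $A_0$. Dirac type implies Leibniz. On $M_n$ such a derivation is the commutator with a bounded operator $S$, and then $L(x)=\|[D,x]\|$ for the self-adjoint operator $D=\left[\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right]$. We do not require $K$ to be finite-dimensional.

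If $A\subseteq B(H)$ and $D$ is self-adjoint on $H$, put
\[
L_D(x)=\sup_{s\ne0}|s|^{-1}\|[e^{isD},x]\|.
\]
This is finite exactly when $x$ preserves the domain of $D$ and $[D,x]$ is bounded, and then it equals $\|[D,x]\|$ \cite[Proposition 3.2.55]{br}. We call $(A,H,D)$ a \emph{spectral triple} if $D$ has compact resolvent and $L_D$ is finite on a dense set.

\begin{lemma}\label{fc}
For each smooth function $f$ on $\mathbb R$ there is a constant $C_f$ such that $L(f(x))\le C_fL(x)$ for every Leibniz $\cL$ and every self-adjoint matrix $x$ over $A_0$ with $\|x\|\le1$.
\end{lemma}

\begin{proof}
The exponential series and lower semicontinuity give $L(e^{isx})\le|s|e^{|s|}L(x)$. Writing $e^{isx}=(e^{isx/m})^m$ and letting $m\to\infty$, we get $L(e^{isx})\le|s|L(x)$. Now expand in a Fourier series a smooth periodic function that agrees with $f$ on $[-1,1]$.
\end{proof}

Let $\psi=W^*\rho(\cdot)W$ be a Stinespring dilation of a u.c.p.\ map on a $C^*$-algebra. For matrices $x$ over its domain and $y$ over its codomain,
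\begin{equation}\label{stine}
|\rho(x)W-Wy|^2=\psi(x^*x)-\psi(x)^*y-y^*\psi(x)+y^*y .
\end{equation}
Put $\Delta_\psi(x)=\|[WW^*,\rho(x)]\|$, so that
\[
\Delta_\psi(x)^2=\max\{\|\psi(x^*x)-\psi(x)^*\psi(x)\|,\ \|\psi(xx^*)-\psi(x)\psi(x)^*\|\}.
\]
This seminorm is $*$-invariant, vanishes on scalar matrices and is at most $\|x\|$. Moreover $\|\psi(xy)-\psi(x)\psi(y)\|\le\Delta_\psi(x)\|y\|$.

We use three facts from \cite[Chapters 3 and 7, Appendix B]{bo}. A separable $A\subseteq B(H)$ is exact if and only if the inclusion is a point-norm limit of compositions of u.c.p.\ maps $A\to M_n\to B(H)$. It is quasidiagonal if and only if there are u.c.p.\ maps $\psi_i:A\to M_{n_i}$ with $\|\psi_i(a)\|\to\|a\|$ and $\Delta_{\psi_i}(a)\to0$ for all $a\in A$. Finally, a unital self-adjoint map $\Lambda$ from an operator system into $B(H)$ is within $2(\|\Lambda\|_{cb}-1)$ of a u.c.p.\ map in the completely bounded norm.

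\section{Completely bounded Gromov-Hausdorff distance}

Let $CS_n(V)$ be the set of u.c.p.\ maps $V\to M_n$. Its metric $D_{L,n}(\theta,\theta')$ is the supremum of $\|\theta(x)-\theta'(x)\|$ over all matrices $x$ with $L(x)\le1$. A matrix Lip-norm on $V\oplus V'$ is \emph{admissible} if its quotients on $V$ and $V'$ are the given ones at every level.

\begin{definition}
The \emph{completely bounded Gromov-Hausdorff distance} is
\[
\dcb(V,V')=\inf_{M}\ \sup_n\ \mathrm{dist}_H^{D_{M,n}}\bigl(CS_n(V),CS_n(V')\bigr)\in[0,\infty],
\]
where $M$ runs over the admissible matrix Lip-norms and $\mathrm{dist}_H$ is Hausdorff distance.
\end{definition}

Inserting $n^{-2}$ after the supremum gives the distance of \cite{wu}. From now on, limits of spaces refer to $\dcb$.

\begin{definition}
Let $\cL'$ be a matrix Lip-norm on $M_n$. An \emph{$\eps$-approximation} of $(V,\cL)$ by $(M_n,\cL')$ is a pair of u.c.p.\ maps $\psi:V\to M_n$ and $\varphi:M_n\to B(H)$ such that
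\begin{enumerate}
\item $\|a-\varphi\psi(a)\|\le\eps L(a)$ for all matrices $a$ over $V$;
\item at each matrix level, $\psi(\{L\le1\})$ and $\{L'\le1\}$ are within Hausdorff distance $\eps$ for the norm.
\end{enumerate}
\end{definition}

\begin{proposition}\label{approx}
If there is an $\eps$-approximation, then $\dcb(V,M_n)\le2\eps$. If $\dcb(V,M_n)<\eps$, then there is a $2\eps$-approximation.
\end{proposition}

\begin{proof}
Given an $\eps$-approximation, condition (2) and homogeneity show that $\eps^{-1}\|\psi(a)-x\|$ is a matrix bridge in the sense of \cite[Definition 4.1]{wu}. By \cite[Proposition 4.3]{wu}, the seminorm
\[
M(a,x)=\max\{L(a),\,L'(x),\,\eps^{-1}\|\psi(a)-x\|\}
\]
is therefore admissible. A matrix state $\theta$ of $M_n$ is within $\eps$ of $\theta\psi$. A matrix state $\theta$ of $V$ extends to a matrix state $\bar\theta$ of $B(H)$, and $\|\theta(a)-\bar\theta\varphi(x)\|\le2\eps M(a,x)$.

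Conversely, take an admissible $M$ for which all the Hausdorff distances are less than $\eps$. The identity of $M_n$ is a matrix state, so there is $\psi\in CS_n(V)$ with $\|\psi(a)-x\|\le\eps M(a,x)$. For each finite-rank projection $p$ on $H$ there is likewise a u.c.p.\ map $\varphi_p:M_n\to B(pH)$ with $\|pap-\varphi_p(x)\|\le\eps M(a,x)$. A point-weak$^*$ cluster point $\varphi$ is u.c.p.\ and satisfies $\|a-\varphi(x)\|\le\eps M(a,x)$. Both conditions follow, because $L$ and $L'$ are the quotients of $M$.
\end{proof}

\section{Matrix approximability}

\begin{definition}
The space $(V,\cL)$ is \emph{matrix compact} if $\|x_i\|\to0$ whenever $x_i\in M_{k_i}(V)$, $\sup_iL(x_i)<\infty$, and $\|\mu(x_i)\|\to0$ for every state $\mu$ of $V$.
\end{definition}

For bounded $k_i$ the implication always holds. The next proposition relates the definition to finite-dimensional approximations of the kind used in \cite{ka}.

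\begin{proposition}\label{finrank}
The space $(V,\cL)$ is matrix compact if and only if for every $\delta>0$ there is a bounded finite-rank linear map $T:V\to B(H)$ with
\begin{equation}\label{T}
\|x-T(x)\|\le\delta L(x)\quad\text{for all matrices $x$ over $V$.}
\end{equation}
In that case, for every $\delta>0$ there is $K_\delta\ge1$ with
\begin{equation}\label{ehr}
\|x\|\le\delta L(x)+K_\delta\sup\{\|c\|:c\text{ a slice of }x\},
\end{equation}
and there is $r\ge1$ with $\|x-\mu(x)\|\le rL(x)$ for all states $\mu$ and all matrices $x$.
\end{proposition}

\begin{proof}
Bounded functionals are linear combinations of states, so \eqref{T} for all $\delta$ implies matrix compactness.

Conversely, let $(\mu_l)$ be a weak$^*$-dense sequence of states and put $N_m=V_0\cap\bigcap_{l\le m}\ker\mu_l$. For some $m$ we have $\|x\|\le\delta L(x)$ for all matrices over $N_m$. Otherwise there would be matrices $x_m$ over $N_m$ with $L(x_m)=1$ and $\|x_m\|>\delta$, although $\|\mu(x_m)\|\le\min_{l\le m}d_L(\mu,\mu_l)\to0$ for every state $\mu$. Regard $N_m$ as a subspace of the operator space $(V_0/\mathbb C1,L)$. By Wittstock's theorem the inclusion $N_m\to B(H)$ extends to a map $R$ on $V_0$ with $\|R(x)\|\le\delta L(x)$. The map $T(a)=a-R(a)$ vanishes on $N_m$, so it has the form $\sum_{l\le m}\mu_l(\cdot)b_l$. It satisfies \eqref{T}.

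Inequality \eqref{ehr} follows from \eqref{T} and \eqref{slice}. Apply it to $x-\mu(x)$, whose slices have norm at most a constant times $L(x)$, to obtain $r$.
\end{proof}

We keep the letter $r$ for this constant. The following lemma is where the Leibniz rule enters. As in the argument of Kirchberg and Vaillant \cite{kv}, a large constant is absorbed by taking a high power. Here a spectral cutoff is applied first, so that the constant is fixed before the power is chosen.

\begin{lemma}\label{power}
Let $(A,\cL)$ be Leibniz and matrix compact, let $\eps>0$, and put $\theta=(1+\eps)^{-1}$. Let $\psi_i$ be a net of u.c.p.\ maps on $A$ with $\|\psi_i(a)\|\to\|a\|$ for all $a\in A$. Then there is $m\ge1$ such that, for all large $i$,
\[
\|\psi_i(x^m)\|\ge2\theta^m
\]
for every self-adjoint matrix $x$ over $A$ with $\|x\|=1$ and $L(x)\le\eps^{-1}$.
\end{lemma}

\begin{proof}
Fix $\theta<\theta'<1$ and a smooth $f$ with $0\le f\le1$, $f(\pm1)=1$ and $f=0$ on $[-\theta',\theta']$. Then $\|f(x)\|=1$, and $L(f(x))\le R:=C_f/\eps$ by Lemma \ref{fc}. Put $K=K_{1/(2R)}$. By \eqref{ehr}, $f(x)$ has a slice $c$ with $\|c\|\ge1/(2K)$.

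All these slices lie in the compact set $\{c\in A:\|c\|\le1,\ L(c)\le R\}$, on which $\|\psi_i(c)\|\to\|c\|$ uniformly. So for large $i$, independently of $x$, we have $\|\psi_i(f(x))\|\ge1/(4K)$. For even $m$ we have $0\le f(x)\le(x/\theta')^m$, whence $\|\psi_i(x^m)\|\ge(\theta')^m/(4K)$. This exceeds $2\theta^m$ for large $m$.
\end{proof}

\begin{lemma}\label{inverse}
Let $(V,\cL)$ be matrix compact and $0<\eps\le1$. Let $\psi:V\to M_n$ be u.c.p., and suppose that $\|\psi(x)\|\ge(1+\eps)^{-1}$ for every self-adjoint matrix $x$ with $\|x\|=1$ and $L(x)\le\eps^{-1}$. Then there is a u.c.p.\ map $\varphi:M_n\to B(H)$ with
\[
\|x-\varphi\psi(x)\|\le(2r+1)\eps L(x)\quad\text{for all matrices $x$ over $V$.}
\]
\end{lemma}

\begin{proof}
Applying the hypothesis to multiples of $\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$ gives
\[
\|x\|\le(1+\eps)\max\{\|\psi(x)\|,\eps L(x)\}
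\]
for every matrix $x$. By Ruan's theorem there is a linear map $j:V_0\to B(K)$ with $\|j(x)\|=L(x)$ at all levels. Fix a state $\nu$ of $M_n$, put $\mu=\nu\psi$, and define
\[
\Theta(a)=\psi(a)\oplus\begin{bmatrix}\mu(a)1&\eps j(a)\\ \eps j(a^*)^*&\mu(a)1\end{bmatrix},\qquad a\in V_0 .
\]
This map is unital and self-adjoint, and $\|x\|\le(1+\eps)\|\Theta(x)\|$. Its inverse on $\Theta(V_0)$ is therefore within $2\eps$ of a u.c.p.\ map into $B(H)$ in the completely bounded norm. Extend the latter to a u.c.p.\ map $\Lambda$ on $M_n\oplus B(K\oplus K)$, and put $\varphi(y)=\Lambda(y\oplus\nu(y)1)$.

In proving the estimate we may subtract a scalar matrix and assume $\mu(x)=0$. Then $\|\Theta(x)\|\le rL(x)$, so $\|x-\Lambda\Theta(x)\|\le2r\eps L(x)$. Also $\|\Lambda\Theta(x)-\varphi\psi(x)\|\le\eps L(x)$.
\end{proof}

\begin{theorem}\label{thA}
Let $\cL$ be a Leibniz matrix Lip-norm on a $C^*$-algebra $A\subseteq B(H)$. The following are equivalent:
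\begin{enumerate}
\item $(A,\cL)$ is matrix compact;
\item for every $\eps>0$ there are u.c.p.\ maps $\psi:A\to M_n$ and $\varphi:M_n\to B(H)$ with $\|x-\varphi\psi(x)\|\le\eps L(x)$ for all matrices $x$ over $A$;
\item $(A,\cL)$ is a limit of matrix algebras.
\end{enumerate}
If they hold, then $A$ is exact.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $0<\eps\le1$. Apply Lemma \ref{power} to the compressions by finite-rank projections on $H$. We obtain $m$ and a finite-rank projection $p$ with $\|px^mp\|\ge2\theta^m$ for all $x$ as in that lemma. For $l\le m$ we have $\|x^l\|\le1$ and $L(x^l)\le m/\eps$. If $T=\sum_jg_j(\cdot)b_j$ satisfies \eqref{T}, let $q$ be the projection onto the finite-dimensional space $pH+\sum_jb_jpH$. Then $\|(1-q)x^lp\|\le\delta m/\eps$, which is at most $\theta^m/m$ if $\delta$ is small. The identity
\[
x^lp-(qx)^lp=(1-q)x^lp+qx\bigl(x^{l-1}p-(qx)^{l-1}p\bigr)
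\]
gives $\|x^mp-(qxq)^mp\|\le\theta^m$. Hence $\|qxq\|\ge\theta$, and Lemma \ref{inverse} applies to $\psi(a)=qaq$.

(2)$\Rightarrow$(3). For matrices $x$ over $M_n$ put
\[
L'(x)=\inf_a\max\{L(a),\,\eps^{-1}\|x-\psi(a)\|\}.
\]
As a quotient of a matrix seminorm this is a matrix seminorm, and it is finite and $*$-invariant. If $L'(x)=0$, then $x$ is a limit of matrices $\psi(a_j)$ with $L(a_j)\to0$, so $x$ is scalar. Thus $\cL'$ is a matrix Lip-norm. By construction $(\psi,\varphi)$ is an $\eps$-approximation, and Proposition \ref{approx} applies.

(3)$\Rightarrow$(1). Combine Propositions \ref{approx} and \ref{finrank}, with $T=\varphi\psi$.

Finally, (2) and the density of $A_0$ imply exactness.
\end{proof}

The Leibniz rule is essential. A finite-dimensional operator system, with $L$ the distance to the scalar matrices, is matrix compact. If it is not $1$-exact, Proposition \ref{approx} shows that it is not a limit of matrix algebras.

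\section{Lipschitz regularization}

A function on the line whose oscillation at scale $t$ is at most $t$ is uniformly close to a $1$-Lipschitz function. We prove an analogue for an arbitrary derivation. It is related to Rieffel's description of the distance to a $C^*$-subalgebra as a commutator seminorm \cite{ri3}. The device of adjoining a small vector was suggested by the state conversion algorithm of \cite{lmrss}.

\begin{theorem}\label{reg}
Let $\cL$ be a matrix Lip-norm of Dirac type on $A$, and let $B$ be a $C^*$-algebra containing $A$. Let $0<\eps\le1$ and $t=\eps^3$. There are a representation $\pi$ of $B$ and a unitary $U$ on its space such that
\begin{equation}\label{slow}
\|[U,\pi(a)]\|\le tL(a)
\end{equation}
for all matrices $a$ over $A$, and
\begin{equation}\label{Kf}
\inf_{a\in M_k(A)}\bigl(L(a)+\eps^{-1}\|y-a\|\bigr)\le(1+4\eps)\,t^{-1}\|[U,\pi(y)]\|
\end{equation}
for all $k$ and all $y\in M_k(B)$.
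\end{theorem}

\begin{proof}
Fix $y\in M_k(B)$, and let $\omega$ be the supremum of $\|[U,\pi(y)]\|$ over all pairs satisfying \eqref{slow}. Such pairs are closed under direct sums, so a single pair attains the supremum for every $k$ and $y$. It therefore suffices to bound the left side of \eqref{Kf} by $(1+4\eps)\omega/t$.

That left side is a seminorm in $y$. By the Hahn-Banach theorem its value at $y$ is $F(y)$ for a functional $F$ on $M_k(B)$ with $\|F\|\le\eps^{-1}$ and $|F(a)|\le\|\partial a\|$ on $M_k(A_0)$.

\emph{Step 1: two expressions for $F$.} Recall that a functional of norm at most $1$ on a $C^*$-algebra is a coefficient of a representation, given by vectors of norm at most $1$. Recall also that every representation of $M_k(C)$ is the amplification of a representation of $C$.

Extend $\partial a\mapsto F(a)$ to a contractive functional on $M_k(B(K))$, and compose $\partial$ with the resulting representation of $B(K)$. We then have $F(a)=\langle(\partial a)w_0,v_0\rangle$ with $\|w_0\|,\|v_0\|\le1$, and still $\|\partial a\|\le L(a)$ at all levels. Enlarge the Hilbert space so that it carries a representation of $B$ in which the old space reduces $A$, and extend $\partial a$ by zero.

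In a second representation of $B$ we have $F(x)=\eps^{-1}\langle xw_1,z_1\rangle$ with $\|w_1\|,\|z_1\|\le1$. Let $E$ be the direct sum of the two spaces, with $\partial=0$ on the second, and put
\[
w=w_0\oplus\eps w_1,\qquad v=v_0\oplus0,\qquad z=0\oplus\eps^{-2}z_1 .
\]
These vectors of $\mathbb C^k\otimes E$ satisfy
\[
F(x)=\langle xw,z\rangle\quad(x\in M_k(B)),\qquad F(a)=\langle(\partial a)w,v\rangle\quad(a\in M_k(A_0)).
\]

\emph{Step 2: a self-adjoint operator.} Let $P$ and $Q$ be the projections onto the closures of $M_k(A)w$ and $M_k(A)v$. They commute with $M_k(A)$. For $a,b\in M_k(A_0)$ the derivation rule gives
\[
\langle(\partial a)w,b^*v\rangle=F(ba)-\langle(\partial b)aw,v\rangle=\langle aw,\ b^*z-(\partial b)^*v\rangle .
\]
Hence the formulas $G(aw)=Q(\partial a)w$ and $G=0$ on $\ker P$ give a well-defined, densely defined operator. The domain of its adjoint contains $M_k(A_0)v+\ker Q$, so it is closable. Denote its closure again by $G$. Then
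\[
Gw=0,\qquad G^*v=Pz .
\]
Each $a\in M_k(A_0)$ preserves the domain of $G$, with $[G,a]=Q(\partial a)P$. It therefore also preserves the domain of $G^*$, with $[G^*,a]=-(Q\,\partial(a^*)P)^*$.

The operator $\left[\begin{smallmatrix}0&G^*\\G&0\end{smallmatrix}\right]$ is self-adjoint and commutes with the scalar matrices. So it equals $1_k\otimes X$ for a self-adjoint $X$ on $E\oplus E$. Likewise $P$ and $Q$ are amplifications of projections on $E$. The commutator formulas, applied to $1_k\otimes a$ for $a\in A_0$ and then amplified, show that $\|[X,a]\|\le L(a)$ for matrices $a$ of every size. Thus the unitaries $U_s=e^{isX}$ satisfy \eqref{slow} for $0\le s\le t$.

\emph{Step 3: the estimate.} Put $\hat w=(w,0)$, $\hat v=(0,v)$ and $\hat z=(Pz,0)$. Then $U_s\hat w=\hat w$ and $U_t\hat v-\hat v=i\int_0^tU_s\hat z\,ds$. Consequently
\[
\Bigl|\int_0^t\langle U_s^*yU_s\hat w,\hat z\rangle\,ds\Bigr|=|\langle(U_t^*yU_t-y)\hat w,\hat v\rangle|\le\omega\|w\|\|v\| .
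\]
The integrand differs from $\langle yw,Pz\rangle$ by at most $\omega\|w\|\|z\|$. The unitary $2P-1$ also satisfies \eqref{slow}, and $Pw=w$, so $|\langle yw,(1-P)z\rangle|\le\omega\|w\|\|z\|$. Altogether
\[
|F(y)|\le\frac{\omega}{t}\|w\|\bigl(\|v\|+2t\|z\|\bigr)\le\frac{\omega}{t}\sqrt{1+\eps^2}\,(1+2\eps)\le(1+4\eps)\frac{\omega}{t}.\qedhere
\]
\end{proof}

\section{Limits of matrix algebras with Dirac operators}

\begin{definition}
A $C^*$-algebra $A$ with a matrix Lip-norm is \emph{uniformly quasidiagonal} if there are u.c.p.\ maps $\psi_i:A\to M_{n_i}$ and numbers $\eta_i\to0$ such that $\|\psi_i(a)\|\to\|a\|$ for all $a\in A$, and $\Delta_{\psi_i}(x)\le\eta_iL(x)$ for all matrices $x$ over $A_0$.
\end{definition}

Since $A_0$ is dense, this implies that $A$ is quasidiagonal.

\begin{theorem}\label{thB}
For a quantized metric space $(V,\cL)$ the following are equivalent:
\begin{enumerate}
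\item it is a limit of matrix algebras with matrix Lip-norms of Dirac type;
\item $V$ is unitally completely order isomorphic to a $C^*$-algebra $A$, the Lip-norm is of Dirac type on $A$, and $(A,\cL)$ is matrix compact and uniformly quasidiagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Represent $A$ faithfully on $H$ and fix a state $\mu$. Let $0<\eps\le1/4$, and take $t,\pi,U$ from Theorem \ref{reg} with $B=B(H)$. Choose $0<\eta\le\eps$ so that
\[
4\sqrt{r\eta}\le\eps t,\qquad \eta^2+4r\eta\le\eps^2 .
\]
For a contraction $x$ we have $\|\psi_i(x^m)-\psi_i(x)^m\|\le m\eta_iL(x)$. By Lemma \ref{power}, the maps $\psi_i$ therefore satisfy the hypothesis of Lemma \ref{inverse}, with any prescribed tolerance, for large $i$. So there are u.c.p.\ maps $\psi:A\to M_n$ and $\varphi:M_n\to B(H)$ with
\[
\|a-\varphi\psi(a)\|\le\eta L(a),\qquad\Delta_\psi(a)\le\eta L(a)
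\]
at all levels. Extend $\psi$ to a u.c.p.\ map on $B(H)$, and take Stinespring dilations $\pi\varphi=W^*\rho(\cdot)W$ and $\psi\varphi=Y^*\sigma(\cdot)Y$. For matrices $x$ over $M_n$ put
\[
\partial_1x=t^{-1}[WUW^*,\rho(x)],\qquad\partial_2x=\eps^{-1}(\sigma(x)Y-Yx).
\]
Let $L'(x)$ be the maximum of $\|\partial_jx\|$ and $\|\partial_j(x^*)\|$ for $j=1,2$. The map $\partial_2$ is the only nonzero corner of a commutator in the representation $\mathrm{id}\oplus\sigma$. Hence $L'$ is the commutator seminorm of a bounded self-adjoint operator.

Suppose $L'(x)<1$. Since $W^*(\partial_1x)W=t^{-1}[U,\pi\varphi(x)]$, inequality \eqref{Kf} gives $a$ with $L(a)\le1+4\eps$ and $\|\varphi(x)-a\|\le2\eps$. Also $\|\psi\varphi(x)-x\|=\eps\|Y^*\partial_2x\|\le\eps$. Thus $\|x-\psi(a)\|\le3\eps$. If $L'(x)=0$, this applies to every multiple of $x$ and shows that $x$ is scalar. So $\cL'$ is a matrix Lip-norm. In general, put $a'=\mu(a)+(a-\mu(a))/(1+4\eps)$. Then $L(a')\le1$ and $\|x-\psi(a')\|\le7r\eps$.

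Now suppose $L(a)\le1$. After subtracting a scalar matrix we have $\|a\|\le r$, and hence $L(a^*a)\le2r$. Put $x=\psi(a)$. The Schwarz inequality gives
\[
\varphi(x^*x)\le\varphi\psi(a^*a)\le a^*a+2r\eta,\qquad \psi\varphi(x^*x)\le x^*x+\eta^2+2r\eta .
\]
Moreover $\|\varphi(x)-a\|\le\eta$ and $\|\psi\varphi(x)-x\|\le\eta$. By \eqref{stine},
\[
\|\rho(x)W-W\pi(a)\|^2\le4r\eta,\qquad\|\sigma(x)Y-Yx\|^2\le\eta^2+4r\eta,
\]
and the same holds for $a^*$. So $\|\partial_2x\|\le1$, and $\partial_1x$ is within $4\sqrt{r\eta}/t\le\eps$ of the contraction $t^{-1}W[U,\pi(a)]W^*$. Hence $L'(x)\le1+\eps$, and $\psi(a)$ is within $r\eps$ of $\{L'\le1\}$. We have shown that $(\psi,\varphi)$ is a $7r\eps$-approximation, so $\dcb(A,M_n)\le14r\eps$.

(1)$\Rightarrow$(2). Let $(\psi_i,\varphi_i)$ be $\eps_i$-approximations by spaces $(M_{n_i},\cL_i)$ of Dirac type, with $\eps_i\to0$. Then $V$ is matrix compact by Proposition \ref{finrank}, and
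\begin{equation}\label{norming}
\|a\|\le\|\psi_i(a)\|+\eps_iL(a)
\end{equation}
at all levels. Fix a free ultrafilter. The $\psi_i$ induce a unital complete isometry $\Psi$ of $V$ into the $C^*$-ultraproduct of the $M_{n_i}$. We claim that, for $c>0$,
\begin{equation}\label{balls}
\Psi(\{a\in M_k(V):L(a)\le c\})=\{[(x_i)]:\sup_i\|x_i\|<\infty,\ L_i(x_i)\le c\}.
\end{equation}
The inclusion from left to right is immediate. Given $(x_i)$, choose $a_i$ with $L(a_i)\le c$ and $\|\psi_i(a_i)-x_i\|\to0$. By \eqref{norming} the $a_i$ lie in a compact set. Their limit $a$ along the ultrafilter has $L(a)\le c$ and $\Psi(a)=[(x_i)]$. This proves the claim. By the Leibniz rule $\Psi(V_0)$ is a $*$-algebra, so $A=\Psi(V)$ is a $C^*$-algebra. Identify $V$ with $A$.

Apply Theorem \ref{reg} to each $M_{n_i}$, with $B=M_{n_i}$ and $\eps=1/m$. The ultraproduct of the resulting pairs is a pair $(\pi_m,U_m)$. Put $L^{(m)}(a)=m^3\|[U_m,\pi_m(a)]\|$. By \eqref{slow} and \eqref{balls}, $L^{(m)}\le L$. If $L^{(m)}(a)<c$, then \eqref{Kf} and \eqref{balls} place $a$ within $5c/m$ of a matrix $a'$ with $L(a')\le(1+4/m)c$. Lower semicontinuity gives $L=\sup_mL^{(m)}$. The direct sum of these derivations shows that $\cL$ is of Dirac type.

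It remains to estimate $\Delta_{\psi_i}$. It suffices to consider self-adjoint matrices $a$ with $L(a)\le1/(4r)$ and $\|a\|\le1/4$. The implied constants below are absolute. Choose a self-adjoint $x$ with $L_i(x)\le1$ and $\|x-\psi_i(a)\|=O(\eps_i)$. For large $i$ we have $\|x\|\le1/2$, so by Lemma \ref{fc} the unitary $u=x+\sqrt{-1}\,(1-x^2)^{1/2}$ has $L_i(u)=O(1)$. Choose $b$ with $L(b)=O(1)$ and $\|\psi_i(b)-u\|=O(\eps_i)$. By \eqref{norming},
\[
\|b\|\le1+O(\eps_i),\qquad\|a-\operatorname{Re}b\|=O(\eps_i).
\]
The first estimate gives $0\le\psi_i(b^*b)-\psi_i(b)^*\psi_i(b)\le O(\eps_i)$, and likewise for $b^*$. The second then gives $\Delta_{\psi_i}(a)=O(\sqrt{\eps_i})$. Together with \eqref{norming}, this is uniform quasidiagonality.
\end{proof}

\begin{corollary}\label{corqd}
Let $\cL$ be of Dirac type on $A$, and suppose that for every $\delta$ there is a finite-rank map satisfying \eqref{T} with values in $A$. Then $(A,\cL)$ is a limit of matrix algebras with Lip-norms of Dirac type if and only if $A$ is quasidiagonal.
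\end{corollary}

\begin{proof}
Let $\psi_i$ witness quasidiagonality, and write $T=\sum_jg_j(\cdot)b_j$ with $b_j\in A$. If $L(x)\le1$ and $\|x\|\le r$, then $\Delta_{\psi_i}(x)\le\delta+r\sum_j\|g_j\|\Delta_{\psi_i}(b_j)$. So the quasidiagonality is uniform, and Theorem \ref{thB} applies. That theorem also gives the converse.
\end{proof}

We do not know whether, for a matrix compact space of Dirac type, quasidiagonality of $A$ always implies uniform quasidiagonality.

\section{Spectral triples on exact $C^*$-algebras}

Call a spectral triple \emph{matrix compact} if $L_D$ is a matrix Lip-norm and the resulting space is matrix compact.

\begin{lemma}\label{dirac}
For $j\ge1$ let $\rho_j$ be a faithful representation of $A$ on a separable space $H_j$, and let $F_j$ be a self-adjoint contraction on $H_j$. Let $(a_i)$ be a dense sequence in $A$ with $\sup_jj\|[F_j,\rho_j(a_i)]\|<\infty$ for each $i$. Then $A$ has a spectral triple with $L_D(x)\ge j\|[F_j,\rho_j(x)]\|$ for all $j$ and all matrices $x$.
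\end{lemma}

\begin{proof}
Fix $j$. By the existence of quasicentral approximate units \cite[Chapter 1]{bo}, there are finite-rank positive contractions $e_l$ on $H_j$, increasing strongly to $1$, with $e_{l+1}e_l=e_l$ and $\|[e_l,\rho_j(a_i)]\|\le2^{-l}$ for $i\le l$. Put
\[
N_j=2j+\sum_{l\ge1}(1-e_l).
\]
The sum is finite on each of the invariant finite-dimensional spaces $e_lH_j$, so it defines a self-adjoint operator. This operator is at least $2j+l$ on $(e_lH_j)^\perp$, and so has compact resolvent. The commutators of the partial sums with $\rho_j(a_i)$ have norm at most $1+2i\|a_i\|$. The exponentials of the partial sums converge strongly, so $L_{N_j}(\rho_j(a_i))$ has the same bound. Let
\[
D_j=\begin{bmatrix}N_j&jF_j\\jF_j&-N_j\end{bmatrix},\qquad D=\bigoplus_jD_j,
\]
and represent $A$ by $\bigoplus_j(\rho_j\oplus\rho_j)$. Each $D_j$ has a compact inverse of norm at most $1/j$, so $D^{-1}$ is compact. Each $L_D(a_i)$ is finite. The lower bound holds because $j[F_j,\rho_j(x)]$ is a corner of $[D,x]$.
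\end{proof}

\begin{theorem}\label{thC}
For a separable unital $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is exact;
\item $A$ has a matrix compact spectral triple;
\item $A$ has a matrix compact Leibniz matrix Lip-norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thA}.

Let $A\subseteq B(H)$ be exact, with $H$ separable. There are finite-rank u.c.p.\ maps $T_j:A\to B(H)$ converging pointwise to the inclusion. Take dilations $T_j=W_j^*\pi_j(\cdot)W_j$ on separable spaces, and put
\[
\rho_j=\mathrm{id}\oplus\pi_j,\qquad F_j=\begin{bmatrix}0&W_j^*\\W_j&0\end{bmatrix}.
\]
By \eqref{stine}, $\|[F_j,\rho_j(a)]\|\to0$ for every $a\in A$. After passing to a subsequence, the hypothesis of Lemma \ref{dirac} holds. It continues to hold if we replace $T_1$ by $\mu(\cdot)1$ for a state $\mu$. The resulting triple satisfies
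\[
L_D(x)\ge j\|\pi_j(x)W_j-W_jx\|\ge j\|T_j(x)-x\|
\]
at all levels. The case $j=1$ shows that $L_D$ vanishes only on scalar matrices, and that $\{a\in A:L_D(a)\le1,\ \mu(a)=0\}$ is bounded. The other cases show that this set is totally bounded. So $L_D$ is a matrix Lip-norm, and it is matrix compact by Proposition \ref{finrank}.
\end{proof}

\begin{theorem}\label{thD}
A separable unital $C^*$-algebra $A$ has a matrix Lip-norm making it a limit of matrix algebras with Lip-norms of Dirac type if and only if $A$ is exact and quasidiagonal. The Lip-norm on $A$ can then be chosen to come from a spectral triple.
\end{theorem}

\begin{proof}
A unital complete order isomorphism between $C^*$-algebras is a $*$-isomorphism, so necessity follows from Theorems \ref{thB} and \ref{thA}.

For sufficiency, choose $\psi_j=Y_j^*\sigma_j(\cdot)Y_j$ witnessing quasidiagonality, dilated on separable spaces, with $\Delta_{\psi_j}(a_i)\le1/j$ for $i\le j$. In the preceding proof replace $\rho_j$ by $\rho_j\oplus\sigma_j$ and $F_j$ by $F_j\oplus Y_jY_j^*$. The triple is still matrix compact, and now $\Delta_{\psi_j}\le L_D/j$ at all levels. Apply Theorem \ref{thB}.
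\end{proof}

\section{The sphere and the free group}

\begin{example}
Let $\alpha$ be an ergodic action on $A$ of a compact group $G$ with a continuous length function $\ell$. As in \cite[\S8]{wu}, put
\[
L(x)=\sup_{g\ne e}\|\alpha_g(x)-x\|/\ell(g).
\]
This matrix Lip-norm is of Dirac type, since $\|\alpha_g(x)-x\|$ is the norm of the commutator of $x\oplus\alpha_g(x)$ with the flip. Choose a linear combination $h\ge0$ of matrix coefficients of $G$ with $\int h=1$ and $\int h\ell\le\delta$. The map $T=\int h(g)\alpha_g\,dg$ takes values in $A$, does not increase $L$, and satisfies \eqref{T}. Its rank is bounded by a number $q$ depending only on $h$ \cite[\S8]{ri1}. So Theorem \ref{thA} and Corollary \ref{corqd} apply.

For the sphere, or another integral coadjoint orbit, the usual matrix algebras already converge for $\dcb$; compare the matricial estimates of \cite{ri4}. Let $\sigma_n$ and $\breve\sigma_n$ be the Berezin symbol map and its adjoint. They are u.c.p.\ and equivariant, so they do not increase $L$. By \cite[Lemmas 8.3 and 8.5]{wu}, which rest on \cite{ri2}, there are $\gamma_n\to0$ with $\|f-\sigma_n\breve\sigma_nf\|\le\gamma_nL(f)$ at all levels and $\|x-\breve\sigma_n\sigma_nx\|\le\gamma_nL(x)$ at the first level. The completely bounded norm of a map of rank at most $q$ is at most $q$ times its norm. Applying this to $(\mathrm{id}-\breve\sigma_n\sigma_n)T$ gives
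\[
\|x-\breve\sigma_n\sigma_nx\|\le(2\delta+q\gamma_n)L(x)
\]
at all levels. So $(\breve\sigma_n,\sigma_n)$ is a $(2\delta+q\gamma_n)$-approximation, and Proposition \ref{approx} gives convergence.
\end{example}

\begin{example}\label{exfree}
Let $D$ be multiplication by word length on $\ell^2(\mathbb F_2)$, and let $\cL$ be the closure of $L_D$ on the group algebra. By \cite{ozri} this is a matrix Lip-norm on the exact algebra $C_r^*(\mathbb F_2)$. By \cite[Theorem 7.2]{wu} the space is a limit of matrix algebras for the weighted distance. We show that it is not one for $\dcb$.

Fix a generator $s$. Let $u$ run over the reduced words of length $m$ ending in $s$, and $v$ over those beginning with $s$. There are $N=3^{m-1}$ of each. Put
\[
x=N^{-1}\sum_{u,v}e_{u,v}\otimes\lambda(uv)\in M_N(C_r^*(\mathbb F_2)).
\]
It sends $\sum_ve_v\otimes\delta_{v^{-1}}$ to $\sum_ue_u\otimes\delta_u$, so $\|x\|\ge1$. Its slices are supported on words of length $2m$ and have $\ell^2$-norm $1/N$. By Haagerup's inequality \cite{haa} their norms are at most $(2m+1)/N$, which tends to $0$.

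Following Buchholz \cite{bu}, write $x=\sum_{j=0}^{2m}x_j$, where $x_j$ is the part in which exactly $j$ letters of $uv$ cancel. Then $[D,x]=\sum_j(2m-2j)x_j$. Let $c(w)$ send $\delta_h$ to $\delta_{wh}$ if $wh$ is reduced, and to $0$ otherwise. The $j$th part of $\lambda(g)$ is $c(g')c((g'')^{-1})^*$, where $g=g'g''$ and $g''$ consists of the last $j$ letters. For words of a fixed length the $c(w)$ are partial isometries with orthogonal ranges. Hence
\[
\|x_j\|\le N^{-1}\Bigl\|\sum_{u,v}e_{u,v}\otimes e_{(uv)',(uv)''}\Bigr\|.
\]
For $j=m-i$ with $i\ge1$, the matrix on the right is a direct sum, indexed by the first $i$ letters of $v$, of rank-one matrices of norm $(N3^{m-i})^{1/2}$. So $\|x_{m-i}\|\le3^{(1-i)/2}$, and the same bound holds for $x_{m+i}$ by symmetry. Therefore
\[
L(x)\le4\sum_{i\ge1}i\,3^{(1-i)/2}<23
\]
for every $m$. The space is not matrix compact, so by Propositions \ref{approx} and \ref{finrank} it is not a limit of matrix algebras.
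\end{example}

\end{document}
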